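\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Monge-Amp\`ere equation on exterior domains]{A short proof of the Bao-Li-Zhang theorems for the Monge-Amp\`ere equation on exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a positive function on $\R^n$ with $f-1=O(|x|^{-\beta})$, $\beta>2$. Bao, Li and Zhang solved the exterior Dirichlet problem for $\det(D^2u)=f$, described the global solutions at infinity, and for $n\ge3$ constructed global solutions with a given asymptote. We give short proofs of these three theorems from the classical theory on bounded convex domains. The level set argument of Caffarelli-Li is replaced by a telescoping sum, and the expansion at infinity is read off from the Newtonian potential of $\Delta u-n$. The remainder in the original statements has to be corrected in two cases, and we prove the corrected form.
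\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet problem for the Monge-Amp\`ere equation on a bounded convex domain has a well developed theory, for which we refer to \cite{figalli,gutierrez,tw}. This article uses that theory to treat the exterior problem
\begin{equation}\label{ext}
\left\{\begin{array}{l}
\det(D^2u)=f \quad\mbox{in } \Omega:=\R^n\setminus\overline D,\qquad u=\phi\quad\mbox{on }\partial D,\\
u\in C^0(\overline\Omega)\mbox{ is a locally convex viscosity solution.}
\end{array}\right.
\end{equation}
Here $n\ge2$ and $D$ is a smooth, bounded, strictly convex open set. As in \cite{blz}, strict convexity means that $\partial D$ has positive principal curvatures.

For $f\equiv1$, problem (\ref{ext}) with prescribed behavior at infinity was solved by Caffarelli-Li \cite{cl} when $n\ge3$. The plane was studied by Ferrer-Mart\'inez-Mil\'an \cite{fmm} and Bao-Li \cite{baoli}. Bao-Li-Zhang \cite{blz} allowed any $f$ such that
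\begin{eqnarray*}
(FA)&:& f\in C^0(\R^n),\quad 0<\inf f\le\sup f<\infty,\\
&& f\mbox{ is three times differentiable near infinity, and for some }\beta>2\\
&& D^k(f-1)=O(|x|^{-\beta-k}),\quad k=0,1,2,3.
\end{eqnarray*}
Let $\mathcal A$ denote the positive definite symmetric $n\times n$ matrices of determinant one. For $s>2$ put
$$\rho_s(r)=r^{2-\min\{s,n\}}\quad\mbox{if }s\ne n,\qquad \rho_n(r)=r^{2-n}\log r.$$
The expansion at infinity that we consider for $n\ge3$ is
\begin{equation}\label{exp3}
D^k\Big(u-\frac12x'Ax-b\cdot x-c\Big)=O\big(|x|^{-k}\rho_\beta(|x|)\big),\quad k=0,\dots,4.
\end{equation}
For $n=2$ it is
\begin{equation}\label{exp2}
D^k\Big(u-\frac12x'Ax-b\cdot x-d\log\sqrt{x'Ax}-c-\frac{e\cdot x}{x'Ax}\Big)=O(|x|^{-k-\sigma})
\end{equation}
for $k=0,\dots,4$ and all $\sigma\in(0,\min\{\beta-2,2\})$. The first main theorem of \cite{blz} takes the following form.

\begin{thm}\label{thmA}
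Let $D$ be as above, $\phi\in C^2(\partial D)$, $A\in\mathcal A$, $b\in\R^n$, and assume (FA). If $n\ge3$, there is $c_*=c_*(n,D,\phi,A,b,f)$ such that for each $c>c_*$ exactly one solution of (\ref{ext}) satisfies (\ref{exp3}). If $n=2$, there is $d^*=d^*(D,\phi,A,b,f)$ such that for each $d>d^*$ exactly one solution of (\ref{ext}) satisfies (\ref{exp2}) for some $c\in\R$, $e\in\R^2$. In particular $c$ and $e$ are determined by $d$ and the data.
\end{thm}

The other two theorems concern the global equation
\begin{equation}\label{glob}
\det(D^2u)=f\quad\mbox{in }\R^n.
\end{equation}
Its convex solutions are quadratic polynomials when $f\equiv1$, by J\"orgens \cite{jorgens}, Calabi \cite{calabi} and Pogorelov \cite{pogorelov}. The case in which $f-1$ has compact support is due to Caffarelli-Li \cite{cl}.

\begin{thm}\label{thmB}
Assume (FA) and let $u$ be a convex viscosity solution of (\ref{glob}). If $n\ge3$, then (\ref{exp3}) holds for some $A\in\mathcal A$, $b$, $c$. If $n=2$, then (\ref{exp2}) holds for some $A\in\mathcal A$, $b$, $c$, $e$, with $d=\frac1{2\pi}\int_{\R^2}(f-1)$.
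\end{thm}

\begin{thm}\label{thmC}
Assume (FA) and $n\ge3$. Given $A\in\mathcal A$, $b\in\R^n$ and $c\in\R$, exactly one convex viscosity solution of (\ref{glob}) satisfies (\ref{exp3}).
\end{thm}

These are Theorems 1.1--1.3 of \cite{blz}, except that the statements there have no logarithm when $\beta=n$ and no term containing $e$. That term can be absorbed in the remainder when $\sigma\le1$. So the versions differ only for $\beta=n\ge3$ and for $n=2$, $\sigma>1$, and in these two cases the original estimates are false. To see this, let $f$ be radial, let $a\ge0$ and set
$$u(x)=\int_1^{|x|}\Big(a+\int_0^snt^{n-1}f(t)\,dt\Big)^{1/n}ds.$$
This solves (\ref{ext}) with $D=B_1$, $\phi=0$, and it solves (\ref{glob}) if $a=0$. All large values of $c$ (of $d$, if $n=2$) occur as $a$ varies. If $n\ge3$ and $f=1+|x|^{-n}$ near infinity, then
$$u=\frac12|x|^2+c-\frac{|x|^{2-n}\log|x|}{n-2}+O(|x|^{2-n}).$$
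If $n=2$ and $f=1$ near infinity, then $u=\frac12|x|^2+d\log|x|+c+O(|x|^{-2})$, and translating the whole problem by $x_0$ produces $e=-dx_0$. Neither phenomenon is new. The logarithm appears in \cite[Theorem 1.1]{qb}, and for $f\equiv1$ the term with $e$ is part of the expansion recalled in \cite[Theorem 8.1]{hh}.

\medskip

The proof of Theorem \ref{thmB} in \cite{blz}, and its extensions to less regular $f$ by Liu-Bao \cite{lb} and Qi-Bao \cite{qb}, rest on the level set argument of \cite[Section 3]{cl}. That argument gives an error $O(|x|^{2-\epsilon})$ with a small $\epsilon$. The exponent is then improved repeatedly, by differentiating the equation or, in \cite{qb}, by applying a fractional Laplacian to it. Jin-Tu-Xiong \cite{jtx} obtain the quadratic asymptote from their sharp Alexandrov estimates. They need $n\ge3$ and $f-1$ integrable, which (FA) guarantees only for $\beta>n$.

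The present proof is shorter in three places.
\begin{itemize}
\item We solve $\det(D^2v_k)=1$ on $\{u<4^k\}$ and compare $v_k$ with $v_{k+1}$. This gives $D^2v_{k+1}(0)\le(1+C2^{-k})D^2v_k(0)$, an inequality that does not depend on the affine coordinates. It bounds all the normalizing maps at once, and a telescoping sum gives the error $O(|x|\log|x|)$.
\item From this error the expansion follows by applying the Newtonian potential to $\Delta u-n$ itself. No equation for the derivatives of $u$ is studied at infinity.
\item In Theorem \ref{thmA}, Perron's method is run among convex functions on all of $\R^n$, so continuity and the boundary values need no argument. Uniqueness in the plane comes from one convex combination.
\end{itemize}
Several ingredients are borrowed. The comparison of $u$ with $v_k$, the radial barriers, their gluing and the computation of $d$ follow \cite{cl,blz}; see also \cite{bxz}. Summing the differences of successive approximate solutions is the method of Wang \cite{wang} and Jian-Wang \cite{jw} for Schauder estimates, used here at large scales instead of small ones. The subsolution near $\partial D$ is of the kind used by Caffarelli-Nirenberg-Spruck \cite{cns}.

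In section two we derive the expansions from a rough bound. Sections three, four and five prove Theorems \ref{thmA}, \ref{thmC} and \ref{thmB}. The appendix states the classical results (M1)--(M5) and Theorem \ref{reg}. Apart from these we use only basic facts on harmonic functions and the linear Schauder estimates \cite{gt}.

\section{A proposition on the expansion at infinity}

We write $r=|x|$, and $Mu$ for the Monge-Amp\`ere measure of $u$.

\begin{prop}\label{prop}
Assume (FA). Let $u$ be convex on $\R^n$, with $Mu=f$ outside a compact set and
$$w:=u-\frac12|x|^2=O(r\log r).$$
Then (\ref{exp3}) holds if $n\ge3$, and (\ref{exp2}) holds if $n=2$, with $A=I$ and suitable values of the other coefficients.
\end{prop}

Let $\rho$ be of the form $r^\gamma$ or $r^\gamma\log r$. We write $h=O_m(\rho)$ if the $C^{m,1/2}$ norm of $y\mapsto h(ty)$ on $\{1\le|y|\le2\}$ is $O(\rho(t))$ as $t\to\infty$. Any other fixed annulus gives the same notion. Such a bound implies $D^kh=O(r^{-k}\rho)$ for $k\le m$, and (FA) implies $f-1=O_2(r^{-\beta})$. If $a_{ij}=O_2(1)$ is uniformly elliptic near infinity, the interior Schauder estimate on annuli says
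\begin{equation}\label{sch}
h=O(\rho),\quad a_{ij}\partial_{ij}h=O_2(r^{-2}\rho)\quad\Longrightarrow\quad h=O_4(\rho).
\end{equation}

\begin{lem}\label{lem1}
In the setting of Proposition \ref{prop}, suppose $w-\ell=O(\rho)$, where $\ell$ is affine and $r^{2-\beta}\le\rho\le r^2$ for large $r$. Then
$$w-\ell=O_4(\rho),\qquad \Delta w=O_2(r^{-\beta}+r^{-4}\rho^2).$$
\end{lem}

\begin{proof}
As $t\to\infty$, $u_t(y)=t^{-2}u(ty)$ tends to $\frac12|y|^2$ locally uniformly. So for large $t$ and all $1\le|z|\le2$, the convex set
$$\Big\{y:\ u_t(y)<z\cdot y-\frac12|z|^2+\frac1{32}\Big\}$$
lies between $B_{1/5}(z)$ and $B_{1/3}(z)$. On this set $Mu_t=f(t\,\cdot)$ is bounded in $C^{2,1/2}$. Theorem \ref{reg} gives $w=O_4(r^2)$ and $I/C\le D^2u\le CI$ near infinity. Hence
$$a_{ij}=\int_0^1\operatorname{cof}_{ij}(I+\tau D^2w)\,d\tau$$
is uniformly elliptic and $O_2(1)$. Since $a_{ij}\partial_{ij}(w-\ell)=f-1$, the first claim follows from (\ref{sch}). For the second, expand $\det(I+D^2w)=f$. It shows that $\Delta w-(f-1)$ is a polynomial in $D^2w=O_2(r^{-2}\rho)$ with no constant or linear terms.
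\end{proof}

Let $\Gamma$ be the fundamental solution of the Laplacian, $\Delta\Gamma=\delta_0$.

\begin{lem}\label{lem2}
Let $g\in C^0(\R^n)$ satisfy $|g(y)|\le C(1+|y|)^{-s}$.
\begin{itemize}
\item[(i)] If $1<s<2$, then $\Delta h=g$ has a distributional solution $h=O(r^{2-s})$ on $\R^n$.
\item[(ii)] If $n\ge3$ and $s>2$, then $\Gamma*g=O(\rho_s)$.
\item[(iii)] If $n=2$ and $s\in(2,3)\cup(3,4)$, then
$$\Gamma*g=d\log|x|+\frac{e\cdot x}{|x|^2}+O(r^{2-s}).$$
Here $d=\frac1{2\pi}\int g$, while $e=0$ for $s<3$ and $e=-\frac1{2\pi}\int yg(y)\,dy$ for $s>3$.
\end{itemize}
\end{lem}

\begin{proof}
If a kernel $K(x,y)$ is rotation invariant and homogeneous of degree $2-n$ in $(x,y)$, then by scaling
$$\int_{\R^n}|K(x,y)|\,|y|^{-s}dy=C|x|^{2-s},$$
provided the integral converges for $|x|=1$. We use three such kernels. Each is integrable near $y=x$, and for $|x|=1$ they behave as follows.
$$\begin{array}{l|c|c|c}
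K(x,y)& y\to0& y\to\infty&\mbox{convergence for}\\ \hline
\Gamma(x-y)-\Gamma(y)&O(|\Gamma(y)|)&O(|y|^{1-n})&1<s<2\\
\log|x-y|-\log|x|\quad(n=2)&O(|y|)&O(\log|y|)&2<s<3\\
\log|x-y|-\log|x|+\frac{x\cdot y}{|x|^2}\quad(n=2)&O(|y|^2)&O(|y|)&3<s<4
\end{array}$$
The first row gives (i), with $h=\int K(\cdot,y)g(y)\,dy$. The other two give (iii). For (ii), the mean of $|x-y|^{2-n}$ over $|y|=t$ is $\max\{r,t\}^{2-n}$, so
$$|\Gamma*g|\le C\int_0^\infty\max\{r,t\}^{2-n}(1+t)^{-s}t^{n-1}dt=O(\rho_s).$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Lemma \ref{lem1} with $\rho=r\log r$ shows that $w$ is $C^4$ near infinity and $\Delta w=O(r^{-2}\log^2r)$. Modify $w$ on a ball so that $w\in C^2(\R^n)$, and set $g=\Delta w$.

Let $0<\eta<1$. Lemma \ref{lem2}(i) gives $h=O(r^\eta)$ such that $w-h$ is harmonic on $\R^n$. Being $o(r^2)$, this function is affine. Thus $w-b\cdot x=O(r^\eta)$ for some $b$, which is necessarily independent of $\eta$. Since $\eta$ is arbitrary, Lemma \ref{lem1} yields
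\begin{equation}\label{g}
g=O_2(r^{-s})\quad\mbox{for every }s<\min\{\beta,4\}.
\end{equation}
By Lemma \ref{lem2}, the harmonic function $w-b\cdot x-\Gamma*g$ is $o(r)$, hence constant:
\begin{equation}\label{rep}
w=b\cdot x+c+\Gamma*g.
\end{equation}

\noindent{\bf Case one: $n\ge3$.} Suppose $g=O(r^{-s})$ with $2<s\le\beta$. Then $w-b\cdot x-c=O(\rho_s)$ by (\ref{rep}). Since $r^{-4}\rho_s^2=O(r^{-\min\{s,n\}-1})$, Lemma \ref{lem1} allows us to replace $s$ by $\min\{\beta,s+1,n+1\}$. Starting from (\ref{g}), we reach $s=\min\{\beta,n+1\}$ in finitely many steps. For this value $\rho_s=\rho_\beta$, and Lemma \ref{lem1} gives (\ref{exp3}).

\medskip

\noindent{\bf Case two: $n=2$.} Let $0<\sigma<\min\{\beta-2,2\}$. If $\beta\le3$, then $\sigma<1$. If $\beta>3$, it is enough to treat $\sigma>1$. In either case (\ref{g}), (\ref{rep}) and Lemma \ref{lem2}(iii) give $d$ and $e$, independent of $\sigma$, such that
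$$z:=w-b\cdot x-c-d\log|x|-\frac{e\cdot x}{|x|^2}=O(r^{-\sigma}).$$
Near infinity $\Delta z=g=O_2(r^{-2-\sigma})$, so $z=O_4(r^{-\sigma})$ by (\ref{sch}). This is (\ref{exp2}).
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec3}

The hypotheses are preserved when we change variables by $A^{1/2}$ and subtract a linear function, so let $A=I$ and $b=0$. We shall show that exactly one solution of (\ref{ext}) satisfies
\begin{equation}\label{rough}
u=\frac12|x|^2+\left\{\begin{array}{ll}c+o(1),&n\ge3,\\ d\log|x|+O(1),&n=2,\end{array}\right.
\end{equation}
and that it extends to a convex function on $\R^n$. Proposition \ref{prop} then gives the theorem, since (\ref{rough}) identifies $b$ and $c$ (or $b$ and $d$). A translation, followed by the subtraction of an affine function, preserves (\ref{rough}). In proving the claim we may therefore assume $0\in D$. Fix $R$ with $\overline D\subset B_R$.

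Let $f_+(t)$ and $f_-(t)$ be the maximum and the minimum of $f$ on $\{|x|=t\}$. For $a\ge0$ define
$$V_a^\pm(x)=\int_R^{|x|}\Big(a+\int_0^snt^{n-1}f_\pm(t)\,dt\Big)^{1/n}ds.$$
These functions are convex on $\R^n$. They satisfy $MV_a^\pm=f_\pm(|x|)$ away from the origin, and on all of $\R^n$ if $a=0$.

For $n\ge3$ the integrand is $s+O(s^{1-\beta}+s^{1-n}\log s)$, so
$$V_a^\pm=\frac12|x|^2+\mu^\pm(a)+o(1).$$
By dominated and monotone convergence, $\mu^\pm$ is continuous and increases to $+\infty$. For $n=2$ the integrand is $s+\mu^\pm(a)/s+O(s^{1-\beta}+s^{-3})$, where now $\mu^\pm(a)=\frac a2+\int_0^\infty t(f_\pm(t)-1)\,dt$. So in the plane
$$V_a^\pm=\frac12|x|^2+\mu^\pm(a)\log|x|+O(1).$$

\begin{lem}\label{lem3}
There are constants $a_0\ge0$ and $m$ with the following property. For each $a\ge a_0$ there is a convex function $\underline u_a$ on $\R^n$ such that $M\underline u_a\ge f$ in $\Omega$, $\underline u_a=\phi$ on $\partial D$, and $\underline u_a=V_a^++m$ outside $B_{R+1}$.
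\end{lem}

\begin{proof}
Let $\gamma(x)=\inf\{t>0:x\in tD\}$. Then $\gamma^2$ is $C^1$ on $\R^n$ and smooth away from $0$. Its Hessian $2D\gamma\otimes D\gamma+2\gamma D^2\gamma$ is homogeneous of degree zero, and it is positive definite on $\partial D$ because the curvatures are positive. Extend $\phi$ to $\Phi\in C^2(\R^n)$ with compact support. For $L$ large, $W=\Phi+L(\gamma^2-1)$ is convex, $MW\ge f$, and $W=\phi$ on $\partial D$.

Let $m=\min_{\overline B_R}W$. Then $V_a^++m\le W$ in $B_R$. On $\partial B_{R+1}$ we have $V_a^+\ge a^{1/n}$, so $V_a^++m>W$ there for all $a$ beyond some $a_0$. Let $\underline u_a$ be $\max\{W,V_a^++m\}$ in $B_{R+1}$ and $V_a^++m$ elsewhere. It is locally convex on $\R^n$, hence convex, and $M\underline u_a\ge f$ in $\Omega$ by (M1).
\end{proof}

In the next lemma $D$ may also be empty.

\begin{lem}\label{lem4}
Let $\underline u,\overline u$ be convex on $\R^n$, with $\underline u\le\overline u$ and $M\underline u\ge f\ge M\overline u$ in $\Omega$. Then there is a convex function $u$ on $\R^n$ such that $u=\underline u$ on $\overline D$, and $Mu=f$, $\underline u\le u\le\overline u$ in $\Omega$.
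\end{lem}

\begin{proof}
Let $\mathcal S$ consist of the convex functions $v$ on $\R^n$ with $v\le\underline u$ on $\overline D$, and $Mv\ge f$, $v\le\overline u$ in $\Omega$. It contains $\underline u$. Its supremum $u$ is finite and convex, and equals $\underline u$ on $\overline D$. By (M1), $\mathcal S$ is closed under maxima, so some increasing sequence in $\mathcal S$ converges to $u$ on a countable dense set. By convexity the convergence is locally uniform, and $u\in\mathcal S$ by (M1).

Given a ball $B\subset\subset\Omega$, use (M3) to solve $Mv=f$ in $B$ with $v=u$ on $\partial B$. Then $u\le v\le\overline u$ in $B$ by (M2). Extend $v$ by $u$ outside $B$. At points outside $B$, the supporting planes of $u$ also support $v$. Thus $v$ is continuous and has a local supporting plane everywhere, so it is convex. Moreover $\det(D^2v)\ge f$ almost everywhere in $\Omega$. Hence $v\in\mathcal S$ and $v=u$, which shows $Mu=f$ in $B$.
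\end{proof}

\noindent{\bf Case one: $n\ge3$.} Set
$$c_*=\max\Big\{m+\mu^+(a_0),\ \mu^-(0)+\max_{\partial D}(\phi-V_0^-)\Big\}.$$
For $c>c_*$ choose $a>a_0$ with $m+\mu^+(a)=c$, and let $\overline u=V_0^--\mu^-(0)+c$. Both $\underline u_a$ and $\overline u$ satisfy (\ref{rough}), and $\underline u_a\le\overline u$ on $\partial D$. By (M2), $\underline u_a\le\overline u$ in $\Omega$, and Lemma \ref{lem4} provides the solution. It is unique by (M2).

\medskip

\noindent{\bf Case two: $n=2$.} Set $d^*=\mu^+(a_0)$. For $d>d^*$ choose $a'\ge a>a_0$ with $\mu^+(a)=\mu^-(a')=d$. Then $\underline u_a-V_{a'}^-$ is bounded on $\R^2$. Lemma \ref{lem4}, with $\overline u=V_{a'}^-+C$ and $C$ large, provides the solution.

Let $u_1,u_2$ be two solutions satisfying (\ref{rough}), and for $0<t<1$ let
$$v=(1-t)u_1+t\,\underline u_{a_0}.$$
Then $Mv\ge f$ in $\Omega$ by (M1), $v=\phi$ on $\partial D$, and
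$$v-u_2=-t(d-d^*)\log|x|+O(1)\to-\infty.$$
So $v\le u_2$ by (M2). Letting $t\to0$ gives $u_1\le u_2$, and by symmetry $u_1=u_2$. The proof of Theorem \ref{thmA} is complete. $\Box$

\section{Proof of Theorem \ref{thmC}}

Again let $A=I$ and $b=0$. Define $V_0^\pm$ as in section three, with $R=1$, and put
$$\underline u=V_0^+-\mu^+(0)+c,\qquad\overline u=V_0^--\mu^-(0)+c.$$
Both equal $\frac12|x|^2+c+o(1)$, and $M\underline u\ge f\ge M\overline u$ on $\R^n$. By (M2), $\underline u\le\overline u$. Lemma \ref{lem4} with $D=\emptyset$ gives a solution between them, which satisfies (\ref{exp3}) by Proposition \ref{prop}. Uniqueness follows from (M2). $\Box$

\section{Proof of Theorem \ref{thmB}}

Subtracting a supporting plane, we assume $u\ge u(0)=0$. For $k=0,1,2,\dots$ let $S_k=\{u<4^k\}$. By convexity
\begin{equation}\label{nest}
S_k\subset S_{k+1}\subset4S_k.
\end{equation}
All constants below are independent of $k$.

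\medskip

\noindent{\bf Step 1: Normalization.} There are linear maps $T_k$ with $\det T_k=1$ and a constant $K\ge1$ such that
\begin{equation}\label{norm}
B_{1/K}\subset2^{-k}T_kS_k\subset B_K.
\end{equation}
We recall the standard argument. Let $E\subset S_k$ be an ellipsoid, and let $P$ be the convex quadratic polynomial with $\det(D^2P)=\inf f$ and $P=4^k$ on $\partial E$. By (M2), $0\le u\le P$ in $E$. Since $\min P=4^k-|E|^{2/n}/C$, we get $|E|\le C2^{nk}$. An unbounded open convex set contains ellipsoids of arbitrarily large volume, so $S_k$ is bounded. By (M5) we can then choose $T_k$ so that $T_kS_k$ has diameter at most $C2^k$. Applying (M4) to $u\circ T_k^{-1}-4^k$ at the origin gives
$$4^{nk}\le C2^{(n-1)k}\,2^{nk}\operatorname{dist}(0,\partial(T_kS_k)),$$
and (\ref{norm}) follows.

\medskip

\noindent{\bf Step 2: Approximation.} By (M3) there are convex functions $v_k,\psi_k$ with
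$$Mv_k=1,\quad M\psi_k=|f-1|^n\quad\mbox{in }S_k,\qquad v_k=4^k,\quad\psi_k=0\quad\mbox{on }\partial S_k.$$
Since $|f^{1/n}-1|\le|f-1|$, (M1) gives $M(u+\psi_k)\ge1$ and $M(v_k+\psi_k)\ge f$. Hence $u+\psi_k\le v_k$ and $v_k+\psi_k\le u$ by (M2). Applying (M4) to $\psi_k\circ T_k^{-1}$ we obtain
\begin{equation}\label{close}
|u-v_k|\le|\psi_k|\le C2^k\|f-1\|_{L^n(\R^n)}\le C2^k\quad\mbox{in }S_k.
\end{equation}

\medskip

\noindent{\bf Step 3: The maps $T_k$ are bounded.} Write $v_k$ and $v_{k+1}$ in the same coordinates:
$$p(y)=4^{-k}v_k(2^kT_k^{-1}y),\qquad q(y)=4^{-k}v_{k+1}(2^kT_k^{-1}y).$$
By (\ref{nest}) and (\ref{norm}), each solves $\det(D^2\,\cdot)=1$, with constant boundary values, on a convex domain between $B_{1/K}$ and $B_{4K}$. By Theorem \ref{reg}, on $B_{1/(8K)}$ both are bounded in $C^4$ and their Hessians lie between $I/C$ and $CI$. So $p-q$ solves a homogeneous, uniformly elliptic linear equation there, whose coefficients $\int_0^1\operatorname{cof}_{ij}(\tau D^2p+(1-\tau)D^2q)\,d\tau$ are bounded in $C^1$. Also $|p-q|\le C2^{-k}$ by (\ref{close}). The Schauder estimate gives
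\begin{equation}\label{pq}
\|p-q\|_{C^2(B_{1/(16K)})}\le C2^{-k}.
\end{equation}
In particular $D^2q(0)\le(1+C2^{-k})D^2p(0)$. Let $H_k=D^2v_k(0)$. Since $H_k=T_k'D^2p(0)T_k$ and $H_{k+1}=T_k'D^2q(0)T_k$, we find
$$H_{k+1}\le(1+C2^{-k})H_k,\qquad T_k'T_k\le CH_k.$$
The product $\prod_k(1+C2^{-k})$ converges, so $H_k$ and $T_k$ are bounded. As $\det T_k=1$, the inverses $T_k^{-1}$ are bounded too.

\medskip

\noindent{\bf Step 4: Summation.} We can now return to the variable $x$. For some $\delta>0$ we have $B_{\delta2^k}\subset S_k$, and on this ball
\begin{equation}\label{tel}
|D(v_{k+1}-v_k)|\le C,\qquad|D^2(v_{k+1}-v_k)|\le C2^{-k},\qquad|D^3v_k|\le C2^{-k}.
\end{equation}
By the second estimate $H_k$ converges to a matrix $A\ge0$ with $\det A=1$, so $A\in\mathcal A$. By the third, $D^2v_j(x)\to A$ for every fixed $x$. Summing the second estimate over $j\ge k$, and the first over $j<k$, gives
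$$|D^2v_k-A|\le C2^{-k}\quad\mbox{on }B_{\delta2^k},\qquad|Dv_k(0)|\le C(k+1).$$
Moreover $|v_k(0)|\le C2^k$ by (\ref{close}). Taylor's formula for $v_k$, together with (\ref{close}), yields
$$\Big|u-\frac12x'Ax\Big|\le C(k+1)2^k\quad\mbox{on }B_{\delta2^k}.$$
Thus $u-\frac12x'Ax=O(|x|\log|x|)$. Proposition \ref{prop}, applied to $u\circ A^{-1/2}$, gives (\ref{exp3}) or (\ref{exp2}).

\medskip

\noindent{\bf Step 5: The value of $d$.} Let $n=2$. Unimodular maps preserve $\int(f-1)$, so we may assume $A=I$ and $b=0$. Then $w=u-\frac12|x|^2$ satisfies $Dw=dx/|x|^2+o(1/|x|)$ and $D^2w=O(|x|^{-2})$. Write $u_i,w_i$ for the partial derivatives. Stokes' formula gives $Mu(B_R)=\oint_{\partial B_R}u_1\,du_2$ for smooth $u$. By mollification and (M1) this remains true when $u$ is convex and $C^2$ near $\partial B_R$. Hence, as $R\to\infty$,
$$\int_{B_R}f=\pi R^2+\int_{\partial B_R}\partial_\nu w+\oint_{\partial B_R}w_1\,dw_2=\pi R^2+2\pi d+o(1).$$
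So $d=\frac1{2\pi}\int_{\R^2}(f-1)$, and the proof of Theorem \ref{thmB} is complete. $\Box$

\section{Appendix: Classical results on convex functions}

The following facts can be found in \cite{figalli,gutierrez} and \cite{tw}. For a locally convex function $v$, the measure $Mv$ is given on small balls by $Mv(E)=|\partial v(E)|$. We identify a function $g$ with the measure $g\,dx$. If $f$ is continuous and positive, then $v$ is a viscosity solution of $\det(D^2v)=f$ if and only if $Mv=f$.

\medskip

\noindent(M1) A convex function $v$ is twice differentiable almost everywhere, and $\det(D^2v)$ is the density of the absolutely continuous part of $Mv$. Locally uniform convergence of convex functions implies weak convergence of their measures. For symmetric matrices $X,Y\ge0$ one has Minkowski's inequality
$$\det(X+Y)^{1/n}\ge(\det X)^{1/n}+(\det Y)^{1/n}.$$
Consequently $Mv\ge f$ is equivalent to $\det(D^2v)\ge f$ almost everywhere, and this inequality is preserved by locally uniform limits and convex combinations. It is also preserved by maxima, because $D^2\max\{v_1,v_2\}\ge D^2v_i$ at almost every point where the maximum equals $v_i$.

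\medskip

\noindent(M2) \emph{Comparison.} Let $G$ be open, and let $u,v\in C^0(\overline G)$ be locally convex in $G$ with $Mv\ge Mu$. Suppose $v\le u$ on $\partial G$ and, if $G$ is unbounded, $\limsup_{|x|\to\infty}(v-u)\le0$. Then $v\le u$ in $G$.

The usual statement for balls implies this one. Subtracting a small constant from $v$ and intersecting $G$ with a large ball, we may assume that $G$ is bounded. If $v>u$ somewhere, then for small $\epsilon>0$ the function $v-u+\epsilon|x|^2$ attains its maximum at an interior point $x_0$. Let $\ell$ be the affine function $\epsilon(|x|^2-|x-x_0|^2)$. Then $v+\ell-u$ has a strict maximum at $x_0$, which contradicts comparison on a small ball about $x_0$.

\medskip

\noindent(M3) \emph{Solvability.} Let $G$ be bounded, open and convex, and let $g\ge0$ be bounded and measurable. Then $Mv=g$ has a convex solution $v\in C^0(\overline G)$ with any given constant boundary value. If $G$ is a ball, any continuous boundary values may be prescribed.

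\medskip

\noindent(M4) \emph{Alexandrov's estimate.} If $G$ is bounded, open and convex, and $v\in C^0(\overline G)$ is convex and vanishes on $\partial G$, then
$$|v(x)|^n\le C(n)(\operatorname{diam}G)^{n-1}\operatorname{dist}(x,\partial G)\,Mv(G).$$

\medskip

\noindent(M5) \emph{John's lemma.} A bounded open convex set contains an ellipsoid $E$ and is contained in the dilation of $E$ by the factor $n$ about its center.

\medskip

The last result is Caffarelli's interior $C^{2,\alpha}$ estimate \cite{caf1,caf2}, with the two further derivatives supplied by Schauder theory; see \cite[Chapter 4]{figalli}.

\begin{thm}[Caffarelli]\label{reg}
Let $G$ be open and convex, with $B_{1/K}\subset G\subset B_K$. Let $v\in C^0(\overline G)$ be convex, with $v=0$ on $\partial G$ and $Mv=g$, where $g\ge1/K$ and $\|g\|_{C^{2,1/2}(G)}\le K$. Then there is $C=C(n,K)$ such that
$$\|v\|_{C^{4,1/2}(B_{1/(2K)})}\le C,\qquad I/C\le D^2v\le CI\quad\mbox{in }B_{1/(2K)}.$$
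\end{thm}

\end{document}
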